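\documentclass[12pt]{article}

\begin{document}

\title{Limits of algebraic $p$-adic Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{quest}{Question}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Sha}{{\rm III}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Fp}{{\bf F}_p}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Frob}{{\rm Frob}}

\noindent{\bf Abstract:} Khare asked whether, along a converging sequence of
distinct algebraic Galois representations of bounded weight, the degrees of
the fields of definition must tend to infinity. We show that they need not,
and we measure the ramification that a counterexample requires. Two new primes
of doubly exponential size suffice to move away from the limit, and under GRH
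this size cannot be avoided. For most choices of the new primes the degrees
grow at least linearly with the depth of the congruence.

\vspace{2mm}

\section{Introduction}

Let $L$ be a number field, and let $K$ be a finite extension of $\Q_p$ with
integers $\cal O$, uniformiser $\varpi$ and residue field $k$. All
representations $\rho:G_L \to GL_m(K)$ below are continuous and residually
absolutely irreducible. Such a $\rho$ has only one stable lattice up to scaling,
and by [Ca] its reduction mod $\varpi^n$ is determined by its trace mod
$\varpi^n$. Frobenius elements are arithmetic, $Nv$ is the norm of a finite place
$v$, and $\chi$ is the $p$-adic cyclotomic character.

\begin{definition}
The depth $n(\rho,\rho')$ of two non-isomorphic representations is the largest
$n$ such that $\tr\,\rho \equiv \tr\,\rho'$ mod $\varpi^n$. A sequence $\rho_i$
converges to $\rho$ if $\tr\,\rho_i \to \tr\,\rho$ uniformly.

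We say that $\rho$ is algebraic over a number field $F \subset K$ if, at every
finite place $v$ where $\rho$ is unramified, the characteristic polynomial of
$\rho(\Frob_v)$ lies in ${\cal O}_F[X]$. The smallest such $F$ is the field of
definition. The weight of $\rho$ is $\leq t$ if all complex conjugates of the
roots of these polynomials have absolute value at most $Nv^{(t-1)/2}$.
\end{definition}

Apart from the depth, these notions are those of [Kh], and as there we allow
infinite ramification. Question 2 of [Kh] is the following: {\it if distinct
algebraic representations $\rho_i$ of bounded weight converge, do the degrees of
their fields of definition tend to infinity?} The answer is yes if the $\rho_i$
are all unramified outside one finite set, by the finiteness argument of
Faltings [F]. Diamond observed (see [R]) that by Mordell's conjecture only finitely
many of the $\rho_i$ can come from elliptic curves.

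We answer the question in the negative. The limit can be any $\rho$ that
satisfies the following conditions, which we call (H):

\begin{itemize}
\item $\rho:G_L \to GL_m(\Z_p)$ is finitely ramified, and algebraic of weight
      $\leq t$ over a number field $F \subset \Q_p$.
\item $m \geq 2$, and the image of $\rho$ contains $SL_m(\Z_p)$.
\item $[L(\mu_p):L]>2m^2$.
\end{itemize}

\noindent By [S2], the Tate module of a non-CM elliptic curve over $L$ satisfies
(H) for all large $p$. So does the representation attached to Ramanujan's
$\Delta$.

\begin{theorem}\label{main}
Let $\rho$ satisfy (H) and let $S$ be a finite set of places of $L$. There is a
constant $C$ such that for every $n \geq 1$ there is a representation
$\rho^{(n)}:G_L \to GL_m(\Z_p)$ with the following properties.
\begin{enumerate}
\item It is algebraic over $F$, of weight $\leq t+1$. If $m=2$, $t \geq 2$ and
      $\det \rho=\chi^{t-1}$, it is of weight $\leq t$, and hence pure.
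\item $\det\rho^{(n)}=\det \rho$, and $\rho^{(n)}|_{G_v} \simeq \rho|_{G_v}$ for
      $v \in S$.
\item $n(\rho,\rho^{(n)})=n$.
\item Among the places where $\rho$ is unramified, exactly two ramify in
      $\rho^{(n)}$ mod $p^{n+1}$. Their norms are at most $\exp(p^{Cn})$.
\end{enumerate}
\end{theorem}

Thus $T_p(E)$ is a limit of distinct pure representations with field of
definition $\Q$, all isomorphic to $T_p(E)$ locally at $p$.

Under GRH the double exponential in Theorem \ref{main} is necessary. Write
$N(\rho)$ and $N_j(\rho)$ for the product of the norms of the finite places that
ramify in $\rho$ and in $\rho$ mod $\varpi^j$ respectively.

\begin{theorem}\label{lower}
Let $\rho,\rho':G_L \to GL_m(K)$ be non-isomorphic, and both algebraic of weight
$\leq t$ over a number field of degree $d$. Put $n=n(\rho,\rho')$. Suppose that
either
\begin{itemize}
\item[(a)] both are finitely ramified, and $N=16N(\rho)N(\rho')$; or
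\item[(b)] $\rho$ satisfies (H), and $N=16N(\rho)N_{n+1}(\rho')$.
\end{itemize}
Then $n \leq Cd\log N$, with $C$ depending only on $L,K,m,t$. If GRH holds for
Dedekind zeta functions, then $n \leq Cd \log\log N$.
\end{theorem}

So under GRH, for a limit that satisfies (H), the answer to Khare's question is
yes when $\log\log N=o(n)$ along the sequence, and it can be no when
$\log\log N=O(n)$.

The same double exponential appears without any unproved hypothesis if we count
the primes that can occur. Let $\rho$ satisfy (H), and let $S$ be a finite set that
contains the places above $p\infty$ and those ramified in $\rho$.

\begin{definition}
A tuple of places $(q_1,\dots,q_s)$ is $(n,d)$-exceptional if there is a
representation $\rho' \not\simeq \rho$, over some finite extension of $\Q_p$, that
is unramified outside $S \cup \{q_1,\dots,q_s\}$, is algebraic of weight $\leq t$
over a field of degree $\leq d$, and satisfies $\det\rho'=\det\rho$ and
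$\tr\,\rho' \equiv \tr\,\rho$ mod $p^n$.
\end{definition}

\begin{theorem}\label{rare}
There is a constant $c>0$, depending only on $\rho,S,t$, with the following
property. Let $j,s \geq 1$, and let $\cal P$ be the set of places whose Frobenius
lies in a given non-empty union of conjugacy classes in the image of
$\rho \oplus \chi$ mod $p^j$. If $n \geq d/c$, then the $(n,d)$-exceptional tuples
have upper density at most $$p^{sm^2}\exp(-p^{cn/d})$$ in ${\cal P}^s$.
\end{theorem}

Here tuples are counted with all their norms at most $x$, and $x \to \infty$.
For instance, let $\rho$ come from a newform $f$ of any weight $\geq 2$, and let
$\cal P$ be the set of primes that satisfy the level-raising congruence for $f$ mod
$p^n$. Raise the level at $s$ primes of $\cal P$, keeping the weight and the character.
For small $\epsilon$, outside a proportion $p^{4s}\exp(-p^{c/\epsilon})$ of the
choices, every other newform of that level which is congruent to $f$ mod $p^n$ has
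a Hecke field of degree greater than $\epsilon n$.

\vspace{3mm}

\noindent{\bf Remark:} The closest earlier work is that of Khare, Larsen and
Ramakrishna [KLR] (see also [KLR1]). Building on [R1], they lift two-dimensional
mod $p$ representations of $G_\Q$ to pure rational ones. The plan of the proof of
Theorem \ref{main} is theirs, as is the idea of letting two auxiliary primes
correct each other, which was extended to other groups in [FKP]. For $m=2$ and
$L=\Q$ a bare counterexample could be extracted from their method. What we add is
that two primes suffice at each step however many local conditions are imposed,
and that they can be bounded. For this we replace a density argument by a
pigeonhole argument on $p+1$ primes, of the kind used for Shafarevich's theorem in
[NSW, IX.5], and we move the Cebotarev conditions to an abelian extension. Case (a)
of Theorem \ref{lower} is the standard Faltings--Serre argument (compare [S1, \S 8]).

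\vspace{3mm}

\noindent{\bf Remark:} Our $\rho^{(n)}$ are infinitely ramified, and so not
motivic. We do not settle Khare's question for sequences of motivic
representations. For these we have only Theorems \ref{lower} and \ref{rare}, and
a conditional result on abelian varieties (Proposition \ref{szpiro}).

\vspace{3mm}

Section 2 contains the proof of Theorem \ref{main}. Section 3 contains the proofs
of Theorems \ref{lower} and \ref{rare} and the result on abelian varieties.
Section 4 lists what remains open.

\section{Converging sequences of algebraic representations}

In this section $\rho$ satisfies (H), so that $p>2m^2+1$. Let $W$ be the module of
trace zero matrices in ${\rm Ad}(\rhobar)=W \oplus \Fp$, and let
$W^*={\rm Hom}(W,\mu_p)$. Both are absolutely irreducible. We fix an
identification of the group $\mu_p$ with $\Fp$. A {\it lift} of $\rhobar$, or of
$\rhobar|_{G_v}$, will always have determinant $\det\rho$.

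For a lift $r:G_L \to GL_m(\Z/p^j)$, let $L(r)$ be the field cut out by $r$ and
$\mu_{p^j}$. View $\Gal(L(r)/L)$ inside $GL_m(\Z/p^j) \times (\Z/p^j)^*$. Its
commutator subgroup surjects onto $SL_m(\Fp)$, and therefore equals
$SL_m(\Z/p^j) \times 1$ ([S, IV.3.4, Lemma 3 and Exercise 1]). So whether a pair
$(g,u)$ lies in $\Gal(L(r)/L)$ depends only on $(\det g,u)$.

Fix $\tau \in G_L$ such that $y=\chi(\tau)$ has order greater than $2m^2$ mod $p$.
Then $x=y^m$ has order greater than $2m$ mod $p$. For $e \in \Z^m$, let $g_e$ be the
diagonal matrix with entries $\det\rho(\tau)\,y^{me_i-(e_1+\cdots+e_m)}$. Its
determinant is $\det\rho(\tau^m)$, so $(g_e,x) \in \Gal(L(r)/L)$. The ratios of its
eigenvalues are the $x^{e_i-e_l}$. We use three choices of $e$.

\begin{itemize}
\item $e=0$ gives a central element that acts on $W$ by $1$ and on $W^*$ by $x$.
      Hence $W \not\simeq W^*$, and
      \begin{equation}\label{sah} H^1(\Gal(L(r)/L),W^*)=0. \end{equation}
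\item $e=(1,0,3,5,\dots,2m-3)$, read as $(1,0)$ if $m=2$, gives an element
      $\sigma_0$. Its eigenvalues are distinct mod $p$, and
      $x^{e_i-e_l} \equiv x$ mod $p$ only for $(i,l)=(1,2)$.
\item $e=(0,2,\dots,2m-2)$ gives an element $\sigma_1$. Mod $p$ its matrix is
      non-scalar and has non-zero trace, and no $x^{e_i-e_l}$ equals $x$.
\end{itemize}

Since $p \geq 2(m+1)$, we have $H^1(SL_m(\Fp),W)=0$ by [GHTT]. The group
$SL_m(\Fp)$ is perfect and has index prime to $p$ in $\Gal(L(\rhobar)/L)$, so
\begin{equation}\label{adequate}
H^1(\Gal(L(\rhobar)/L),{\rm Ad}(\rhobar))=0.
\end{equation}

For a finite set $T$ of places, let $G_T$ be the Galois group of the maximal
extension of $L$ unramified outside $T$. Let $\Sha^i_T(M)$ be the group of classes in
$H^i(G_T,M)$ that vanish at all places of $T$. By (\ref{sah}), (\ref{adequate}) and
Cebotarev, a non-zero class in $H^1(G_L,W)$ or $H^1(G_L,W^*)$ is non-zero at some
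place. The groups $\Sha^1_T$ are finite and decrease as $T$ grows. We may therefore
fix a finite set $S_0$, containing the places above $p\infty$ and those ramified
in $\rho$ or in $L/\Q$, such that
\begin{equation}\label{sha}
\Sha^1_T(W)=\Sha^1_T(W^*)=0 \quad \mbox{for all finite } T \supset S_0.
\end{equation}

We use Poitou--Tate duality ([NSW, VIII.6]) in the following form. Let $M$ be $W$ or
$W^*$, and let $T$ contain the places above $p\infty$ and those ramified in $M$.
Then $\Sha^2_T(M)$ is dual to $\Sha^1_T(M^*)$. Moreover, given subspaces
${\cal L}_v \subset H^1(G_v,M)$ for $v \in T$:

\begin{quote}
(PT) A family $(z_v)_{v \in T}$ is congruent modulo the ${\cal L}_v$ to a class in
$H^1(G_T,M)$ if and only if $\sum_v \langle z_v,\psi\rangle_v=0$ for every
$\psi \in H^1(G_T,M^*)$ that lies in ${\cal L}_v^{\perp}$ for all $v \in T$.
\end{quote}

\noindent At a place $v$ prime to $p$ where $M$ is unramified, the subgroups of
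unramified classes for $M$ and $M^*$ are exact annihilators of each other.

\vspace{3mm}

Now fix $n \geq 1$ and a lift $r:G_L \to GL_m(\Z/p^{n+1})$.

\begin{definition}
A place $q$ is nice for $r$ if it is prime to $p$, is unramified in $L(r)$, and is
given with a decomposition group $G_q$ and a Frobenius element $\phi_q \in G_q$ that
maps to $\sigma_0$ in $\Gal(L(r)/L)$.
\end{definition}

Let $q$ be nice. As a $G_q$-module, $W$ is the sum of the diagonal part $D$, on
which $G_q$ acts trivially, and of the lines $\Fp E_{il}$ with $i \neq l$. An
unramified character of $G_q$ has non-zero $H^1$ only if it is trivial or is
$\mu_p$. Since $Nq \not\equiv 1$ mod $p$, the group $H^1$ is then a line. Its
classes are unramified in the first case, and its non-zero classes are ramified in
the second. Hence
$$H^1(G_q,W)=H^1(G_q,D) \oplus H^1(G_q,\Fp E_{12}),$$
and the first summand is the unramified subgroup. For $h \in H^1(G_q,W)$ and
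$\psi \in H^1(G_q,W^*)$ put
$$a_q(h)=h(\phi_q)_{11}-h(\phi_q)_{22}, \qquad b_q(\psi)=\psi(\phi_q)(E_{12}).$$
These do not depend on the cocycles chosen, and $b_q$ is an isomorphism from the
unramified subgroup of $H^1(G_q,W^*)$ to $\Fp$. By local duality there are ramified
classes $\xi_q \in H^1(G_q,W)$ and $\eta_q \in H^1(G_q,W^*)$ such that
\begin{equation}\label{pairing}
\langle \xi_q,\psi\rangle_q=b_q(\psi), \qquad \langle h,\eta_q\rangle_q=a_q(h)
\end{equation}
for all unramified $\psi$ and $h$.

\begin{lemma}\label{local}
If $q$ is nice for $r$ and $a_q(h)=0$, then $(1+p^nh)r|_{G_q}$ has a ramified lift to
$GL_m(\Z_p)$.
\end{lemma}

\noindent{\bf Proof:} Changing the cocycle by a coboundary, we may assume that it
takes values in $D \oplus \Fp E_{12}$ and that $h(\phi_q) \in D$. The representation
is then tame. It sends $\phi_q$ to a diagonal matrix whose first two entries have
ratio $Nq$, and a generator of tame inertia to a matrix $1+uE_{12}$. Lift $u$ to a
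non-zero element of $\Z_p$, and lift the diagonal matrix so that the ratio is
exactly $Nq$. The defining relation of the tame quotient holds for these lifts. The
character $\det\rho$ is unramified at $q$, because it is so mod $p$. As $p$ does not
divide $m$, we can correct the determinant by a scalar that is $1$ mod $p^{n+1}$.

\vspace{3mm}

For a finite set $\Sigma$ of places, let $M_\Sigma$ be the product of the rational
primes below $\Sigma$.

\begin{lemma}\label{cheb}
Let $\Sigma \supset S_0$ be a finite set outside which $r$ is unramified. Let
$\psi_1,\dots,\psi_s \in H^1(G_\Sigma,W^*)$ be linearly independent, and let
$h_1,\dots,h_u \in H^1(G_\Sigma,W)$ have linearly independent restrictions to
$G_{L(r)}$. Then there is a nice place $q \notin \Sigma$ at which all the
$b_q(\psi_i)$ and $a_q(h_l)$ take prescribed values, and
$$\log Nq \leq (p[L(r):\Q])^{c_0}\log M_\Sigma,$$
where $c_0$ is an absolute constant.
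\end{lemma}

\noindent{\bf Proof:} By (\ref{sah}) the restrictions of the $\psi_i$ to $G_{L(r)}$
are also independent. The modules $W$ and $W^*$ are absolutely irreducible and not
isomorphic, so the restrictions define a surjection
$G_{L(r)} \to (W^*)^s \oplus W^u$.

Let $L^0$ be the subfield of $L(r)$ fixed by $\sigma_0$. On $G_{L^0}$ the functions
$$\gamma \mapsto \psi_i(\gamma)(E_{12}), \qquad
\gamma \mapsto h_l(\gamma)_{11}-h_l(\gamma)_{22}$$
are homomorphisms to $\Fp$. By the surjectivity just noted, they take the
prescribed values at some $\gamma_0 \in G_{L^0}$ that maps to $\sigma_0$. Put
$n_0=[L^0:\Q]$ and $M=M_\Sigma^{n_0+1}$. Let $L^1$ be the compositum of $L(r)$, the
field cut out by these homomorphisms, and $L^0(\mu_M)$. It is an {\it abelian}
extension of $L^0$. It is ramified at every prime dividing $M_\Sigma$, since such
a rational prime has ramification index greater than $n_0$ in $\Q(\mu_M)$.

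We apply Weiss's analogue of Linnik's theorem ([We]; see [TZ, Theorem 1.1]). Let
$Q$ be the largest norm of the conductor of a character of $\Gal(L^1/L^0)$. The
theorem says that every element of this group is the Frobenius of a prime of
$L^0$ that is unramified in $L^1$, has residue degree one over $\Q$, and has norm at most
$(2\,|{\rm disc}\,L^0|\,Q\,n_0^{n_0})^{A}$, with $A$ absolute. Take such a prime for
$\gamma_0$, and let $q$ be the place of $L$ below it. Then $q \notin \Sigma$, and a
decomposition group of the prime is also one of $q$. So $q$ is nice and gives the
prescribed values.

It remains to bound the norm. By Hensel's bound for the different, a number field
of degree $e$ that is unramified outside $M_\Sigma$ has
$\log|{\rm disc}| \leq 2e^2\log M_\Sigma$. This applies to $L^0$. A character of
$\Gal(L^1/L^0)$ is a product of a character of $\Gal(L(r)/L^0)$, a character of order
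dividing $p$ that is unramified outside $M_\Sigma$, and a character of conductor
dividing $M$. Each of the first two cuts out a field of degree at most $p[L(r):\Q]$,
whose discriminant bounds the norm of its conductor. The conductor of the third has
norm at most $M^{n_0}$. The estimate follows.

\vspace{3mm}

The next proposition is the main step.

\begin{prop}\label{two}
Let $T \supset S_0$ be a finite set outside which $r$ is unramified, and let
$z_v \in H^1(G_v,W)$ be given for $v \in T$. There are two nice places
$q,q' \notin T$ and a class $h \in H^1(G_{T \cup \{q,q'\}},W)$ such that
\begin{itemize}
\item $h|_{G_v}=z_v$ for all $v \in T$,
\item $h$ is ramified at $q$ and at $q'$, and $a_q(h)=a_{q'}(h)=0$,
\item $\log Nq$ and $\log Nq'$ are at most $p^{C_0n}\log M_T$, where $C_0$ depends
      only on $L,m,p$.
\end{itemize}
\end{prop}

\noindent{\bf Proof:} For $\psi \in H^1(G_L,W^*)$ put
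$\lambda(\psi)=\sum_{v \in T}\langle z_v,\psi\rangle_v$. Suppose that $q \notin T$ is
nice and that
\begin{equation}\label{cond}
b_q(\psi)=-\lambda(\psi) \quad \mbox{for all } \psi \in H^1(G_T,W^*).
\end{equation}
We attach two classes to $q$. First apply (PT) to $W$, with ${\cal L}_v=0$ on $T$
and with the unramified subgroup at $q$. By (\ref{pairing}) and (\ref{cond}) we get
a class $h^q \in H^1(G_{T \cup \{q\}},W)$ that equals $z_v$ at each $v \in T$ and
equals $\xi_q$ at $q$ up to an unramified class. Next apply (PT) to $W^*$, with
${\cal L}_v=H^1(G_v,W^*)$ on $T$ and with the unramified subgroup at $q$. As
$\Sha^1_T(W)=0$, we get a class $\psi^q \in H^1(G_{T \cup \{q\}},W^*)$ that equals
$\eta_q$ at $q$ up to an unramified class.

We now choose distinct nice places $q_1,\dots,q_{p+1}$ outside $T$ that satisfy
(\ref{cond}), one after another. Write $h_i=h^{q_i}$, $\psi_i=\psi^{q_i}$ and
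$\alpha_i=a_{q_i}(h_i)$. We have no control over $\alpha_i$. When choosing $q_j$ we
require, for all $i<j$, that
\begin{equation}\label{choice}
a_{q_j}(h_i)=-\alpha_i, \qquad b_{q_j}(\psi_i)=\alpha_i-\lambda(\psi_i).
\end{equation}
Lemma \ref{cheb}, with $\Sigma=T \cup \{q_1,\dots,q_{j-1}\}$, allows this. Indeed
$\psi_i$ is ramified at $q_i$ and at no other $q_l$, so $\psi_1,\dots,\psi_{j-1}$ and
a basis of $H^1(G_T,W^*)$ are independent. In the same way $h_1,\dots,h_{j-1}$ are
independent, and they remain so on $G_{L(r)}$ because $L(r)/L$ is unramified at the
$q_i$.

For $i<j$, the reciprocity law $\sum_v\langle h_j,\psi_i\rangle_v=0$ reads, by
(\ref{pairing}),
$$\lambda(\psi_i)+a_{q_i}(h_j)+b_{q_j}(\psi_i)=0.$$
With (\ref{choice}) this gives $a_{q_i}(h_j)=-\alpha_i$.

Two of the $p+1$ elements $\alpha_i \in \Fp$ are equal, say $\alpha_i=\alpha_j$ with
$i<j$. Take $q=q_i$, $q'=q_j$ and $h=(h_i+h_j)/2$. Then $h$ restricts to $z_v$ on $T$
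and is ramified at $q$ and $q'$. Further,
$$2a_q(h)=\alpha_i-\alpha_i=0, \qquad 2a_{q'}(h)=-\alpha_i+\alpha_j=0.$$
Finally $[L(r):\Q] \leq [L:\Q]\,p^{(m^2+1)(n+1)}$. Each of the $p+1$ uses of Lemma
\ref{cheb} multiplies $\log M_\Sigma$ by at most $1+(p[L(r):\Q])^{c_0}$, which gives the
bound on the norms.

\vspace{3mm}

Call a polynomial {\it admissible at $v$} if it satisfies the conditions that part 1
of Theorem \ref{main} imposes on a Frobenius polynomial at $v$. Put
$B_j=4p^{6jm^2}$.

\begin{lemma}\label{poly}
Let $v \notin S_0$ with $Nv \geq B_j$. Every $g \in GL_m(\Z/p^j)$ of determinant
$\det\rho(\Frob_v)$ mod $p^j$ lifts to a matrix in $GL_m(\Z_p)$ of determinant
$\det\rho(\Frob_v)$ whose characteristic polynomial is admissible at $v$.
\end{lemma}

\noindent{\bf Proof:} Let $\tilde g \in GL_m(\Z_p)$ reduce to $g$, and let
$\Delta={\rm diag}(1,2,\dots,m)$. The discriminant of the characteristic polynomial
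of $\tilde g+p^js\Delta$ is a polynomial in $s$ of degree $m(m-1)<p$, whose leading
coefficient has valuation $jm(m-1)$. So for some $s \in \Z_p$ its valuation $\nu$ is at
most $jm(m-1)$. Multiply this matrix by a scalar that is $1$ mod $p^j$ to correct the
determinant. Call the result $g_1$ and its characteristic polynomial $P$.

Put $J=3jm^2$. Let $Q \equiv P$ mod $p^J$ be the monic polynomial that has the same
constant term as $P$ and whose other non-leading coefficients are integers in
$[0,p^J)$. In the ring $\Z_p[g_1]$ the element $P'(g_1)$ divides $p^\nu$. As $J>\nu$, so
does $Q'(g_1)$, say $Q'(g_1)\beta=p^\nu$. For $u \in \Z_p[g_1]$ we have
$$p^{-J}Q(g_1+p^{J-\nu}\beta u)=p^{-J}Q(g_1)+u+p^{J-2\nu}R(u),$$
where $R$ is a polynomial over $\Z_p[g_1]$. Since $J>2\nu$, successive approximation
gives a zero $u$. The matrix $g_2=g_1+p^{J-\nu}\beta u$ lifts $g$, and its eigenvalues
are roots of $Q$. They are distinct, because the differences of the eigenvalues of
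$g_1$ have valuation at most $\nu<J-\nu$. So $Q$ is the characteristic polynomial of
$g_2$.

The polynomial $Q$ lies in ${\cal O}_F[X]$. Note that $t \geq 1$, since
$\det\rho(\Frob_v)$ is a non-zero algebraic integer. Under any complex embedding the
roots of $Q$ have absolute value at most $2\max(p^J,Nv^{(t-1)/2}) \leq Nv^{t/2}$. In the
special case of part 1 we have $Q=X^2+aX+Nv^{t-1}$ with $a \in \Z$ and
$|a|<p^J<2Nv^{(t-1)/2}$, so both roots have absolute value $Nv^{(t-1)/2}$.

\vspace{3mm}

We can now prove Theorem \ref{main}. We may assume that $S \supset S_0$. For
$j \geq n$ we construct compatible lifts $r_j:G_L \to GL_m(\Z/p^j)$, increasing finite
sets $T_j$, and lifts $\rho_v:G_v \to GL_m(\Z_p)$ for $v \in T_j$, each chosen once and for
all up to conjugacy, such that:

\begin{itemize}
\item $r_j$ is unramified outside $T_j$, and $r_j|_{G_v}$ is conjugate to $\rho_v$ mod
      $p^j$ for $v \in T_j$;
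\item $T_j$ contains $S$ and all places of norm less than $B_{j+1}$;
\item for finite $v \in T_j$, either $\rho_v$ is ramified or its Frobenius polynomial
      is admissible.
\end{itemize}

Start with $r_n=\rho$ mod $p^n$, with the smallest possible $T_n$, and with
$\rho_v=\rho|_{G_v}$ for $v \in T_n$.

Suppose that $r_j$ is given. The obstruction to lifting it mod $p^{j+1}$ lies in
$H^2(G_{T_j},W)$ and vanishes at each $v \in T_j$. By (\ref{sha}) and duality
$\Sha^2_{T_j}(W)=0$, so there is a lift $r$ of $r_j$ mod $p^{j+1}$ that is unramified outside
$T_j$. For $v \in T_j$, conjugate $\rho_v$ so that it reduces to $r_j|_{G_v}$, and write
$\rho_v \equiv (1+p^jz_v)r|_{G_v}$ mod $p^{j+1}$. Proposition \ref{two} supplies $q,q',h$,
and we put $r_{j+1}=(1+p^jh)r$.

Form $T_{j+1}$ by adding to $T_j$ the places $q,q'$ and all places of norm less than
$B_{j+2}$. At $q$ and $q'$ choose ramified lifts by Lemma \ref{local}. Every other new
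place has norm at least $B_{j+1}$ and is unramified in $r_{j+1}$, and there we choose
an unramified lift by Lemma \ref{poly}. This completes the induction.

Let $\rho^{(n)}$ be the inverse limit of the $r_j$. Every place $v$ lies in some $T_j$,
and by the compactness of $GL_m(\Z_p)$ the restriction $\rho^{(n)}|_{G_v}$ is conjugate to
$\rho_v$. This proves parts 1 and 2. Among the places where $\rho$ is unramified,
$r_{n+1}$ ramifies exactly at the two places chosen in the first step. As
$\log M_{T_n}=O(B_{n+1})$, Proposition \ref{two} gives part 4. In particular $r_{n+1}$ is
not isomorphic to $\rho$ mod $p^{n+1}$, and part 3 follows.

\section{Ramification and fields of definition}

We begin with two observations used in both proofs. Let $\rho,\rho'$ have depth
$n \geq 1$. After conjugation,
$$\rho' \equiv (1+\varpi^nh)\rho \bmod \varpi^{n+1}$$
for a cocycle $h$ with values in $M_m(k)$. It is unramified wherever both
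representations are unramified mod $\varpi^{n+1}$. The class function
$$\delta_h(\sigma)=\tr(h(\sigma)\rhobar(\sigma))$$
depends only on the class of $h$. It is the reduction of
$\varpi^{-n}(\tr\,\rho'-\tr\,\rho)$, so it is not identically zero. If $\rho$ satisfies (H), we
replace $h$ by its image under a suitable $\Fp$-linear form on $k$. Then $h$ has values
in ${\rm Ad}(\rhobar)=M_m(\Fp)$, the function $\delta_h$ is still non-zero, and it still
vanishes wherever the two traces agree.

\begin{lemma}\label{liouville}
Let $\rho,\rho'$ be algebraic of weight $\leq t$ over a field of degree $d$, and
unramified at $v$. If $\gamma=\tr\,\rho'(\Frob_v)-\tr\,\rho(\Frob_v)$ is non-zero, then
$${\rm ord}_p(\gamma)\log p \leq d\log(2m\,Nv^{(t-1)/2}),$$
where ${\rm ord}_p(p)=1$.
\end{lemma}

\noindent{\bf Proof:} The norm of $\gamma$ to $\Q$ is a non-zero integer. Its $p$-adic
valuation is at least ${\rm ord}_p(\gamma)$, and its absolute value is at most
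$(2m\,Nv^{(t-1)/2})^d$.

\vspace{3mm}

\noindent{\bf Proof of Theorem \ref{lower}:} We may assume that $n \geq 1$. Let $N_0$ be
the product of the primes dividing $pN$, and fix a prime $\ell>[L:\Q]$. Let $L'$ be the
compositum of $L(\mu_{p},\mu_\ell,N_0^{1/\ell})$ and the field cut out by $\rhobar$ and $h$. It
is Galois over $L$, and it is ramified at every place dividing $N_0$. Its degree is
bounded in terms of $L,K,m$, so $\log|{\rm disc}\,L'|=O(\log N)$.

In case (a), choose any $\sigma \in \Gal(L'/L)$ with $\delta_h(\sigma) \neq 0$.

In case (b), we claim that $\sigma$ can also be chosen to map to $\sigma_1$ in
$\Gal(L(\rhobar)/L)$. By (\ref{adequate}), $h(G_{L(\rhobar)})$ is a non-zero submodule of
$W \oplus \Fp$, so it contains $W$ or the scalars. If $\sigma$ maps to $\sigma_1$ and
$\gamma \in G_{L(\rhobar)}$, then
$$\delta_h(\gamma\sigma)=\delta_h(\sigma)+\tr(h(\gamma)\rhobar(\sigma)).$$
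The matrix $\rhobar(\sigma)$ is non-scalar and has non-zero trace, so the right side is not
constant in $\gamma$. This proves the claim.

By [LMO] there is a place $v$ of $L$, unramified in $L'$, whose Frobenius is conjugate to
$\sigma$ and whose norm is at most $2|{\rm disc}\,L'|^A$, with $A$ absolute. Under GRH one can
take $Nv=O((\log|{\rm disc}\,L'|)^3)$, by [LO]. The place $v$ does not divide $pN$.

Both $\rho$ and $\rho'$ are unramified at $v$. This is clear except for $\rho'$ in case (b).
There $Nv \equiv x$ mod $p$ is not an eigenvalue of $\Frob_v$ on ${\rm Ad}(\rhobar)$. So every
class in $H^1(G_v,{\rm Ad}(\rhobar) \otimes k)$ is unramified, and by induction $\rho'$ is
unramified at $v$ modulo each power of $\varpi$.

Since $\delta_h(\sigma) \neq 0$, the two traces differ at $\Frob_v$. Lemma \ref{liouville} gives
$n=O(d\log(2Nv))$, which proves both bounds.

\vspace{3mm}

\noindent{\bf Proof of Theorem \ref{rare}:} All constants depend only on $\rho,S,t$. By
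taking $c$ small we may assume that $n/d$ is large. By Lemma \ref{liouville} there is then a
$c_1>0$ such that any $\rho'$ as in the definition of an exceptional tuple has the same trace
as $\rho$ at every place of norm at most $Y=p^{c_1n/d}$ where both are unramified.

Let $P$ be the set of places $v \notin S$ with $Nv \leq Y$ at which $\rhobar(\Frob_v)$ is not
scalar. By Cebotarev, $|P| \gg Y/\log Y$. For $v \in P$, the map $h \mapsto \delta_h(\Frob_v)$ is
a non-zero linear form on the unramified classes in $H^1(G_v,W)$. It is therefore given by
pairing with a ramified class $\theta_v \in H^1(G_v,W^*)$. Let
$\Psi \subset H^1(G_{S \cup P},W^*)$ consist of the classes that vanish at the places of $S$ and
that, at each $v \in P$, are a multiple of $\theta_v$ up to an unramified class. By (PT),
$$\dim\Psi \geq |P|-\dim H^1(G_S,W) \geq Y^{1/2}.$$

Let $(q_1,\dots,q_s)$ be exceptional. Discarding a set of density zero, we may assume that
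the $q_i$ are distinct, lie outside $S$, and have norm greater than $Y$. The class $h$ attached
to $\rho'$ has values in $W$, because the determinants agree. It is unramified outside
$S \cup \{q_1,\dots,q_s\}$, and $\delta_h(\Frob_v)=0$ for all $v \notin S$ with $Nv \leq Y$.

The group $H^1(G_S,W)$ is finite. So for large $Y$ it contains no class whose function
$\delta$ is non-zero and yet vanishes at all these $\Frob_v$. Hence $h$ is ramified at some
$q_i$.

For $\psi \in \Psi$, the local pairings of $h$ and $\psi$ vanish at all places other than the
$q_i$. By reciprocity,
\begin{equation}\label{relation}
\sum_{i=1}^s \mu_i(\psi(\Frob_{q_i}))=0 \quad \mbox{for all } \psi \in \Psi.
\end{equation}
Here $\mu_i$ is the linear form on $W^*$ that describes the pairing of $h$ with the
unramified classes at $q_i$. It is non-zero if $h$ is ramified at $q_i$. A relation of this
form holds for every choice of the Frobenius elements.

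Let $L_j=L(\rho \bmod p^j)$. Fix cocycles that represent a basis of $\Psi$, and let $\Gamma$ be
the Galois group over $L$ of the field that they cut out over $L_j$. By (\ref{sah}) and the
absolute irreducibility of $W^*$, the kernel of $\Gamma \to \Gal(L_j/L)$ is
$(W^*)^{\dim\Psi}$. So for a fixed non-zero $(\mu_1,\dots,\mu_s)$, the relations
(\ref{relation}) hold for a proportion $p^{-\dim\Psi}$ of each fibre of
$\Gamma^s \to \Gal(L_j/L)^s$. There are fewer than $p^{sm^2}$ choices of
$(\mu_1,\dots,\mu_s)$. By Cebotarev the upper density of the exceptional tuples in
${\cal P}^s$ is at most $p^{sm^2-\dim\Psi} \leq p^{sm^2}\exp(-Y^{1/2})$. This proves the
theorem.

\vspace{3mm}

The proofs above use nothing about $\rho'$ beyond its Frobenius traces and its
ramification. Theorem \ref{main} shows that a positive answer for motivic sequences needs
further input. For abelian varieties this is supplied by the generalised Szpiro conjecture
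of Hindry (see [GG, Conjecture 12.1]). It asserts that the Faltings height of an abelian
variety $A/L$ is at most $\kappa\log N_A+\kappa'$, where $N_A$ is the norm of the conductor and
$\kappa,\kappa'$ depend only on $L$ and $\dim A$. The deduction follows Frey's classical
argument for elliptic curves.

\begin{prop}\label{szpiro}
Assume the generalised Szpiro conjecture. Let $\rho_i:G_L \to GL_m(K)$ be a converging
sequence of pairwise non-isomorphic representations, each contained in
$V_p(A_i) \otimes K$ for an abelian variety $A_i/L$ of arbitrary dimension. Then the
degrees of their fields of definition tend to infinity.
\end{prop}

\noindent{\bf Proof:} Otherwise we may assume that all the degrees are at most $d$. We
may also assume that $A=A_i$ is simple over $L$. Let $Z$ be the centre of the division
algebra ${\rm End}_L(A) \otimes \Q$, and let $e$ be its index. After an isogeny,
${\cal O}_Z$ acts on $A$.

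By [F], $V_p(A) \otimes \overline{\Q}_p$ is a sum of pairwise non-isomorphic irreducible
representations of dimension $m$, one for each embedding of $Z$, each with multiplicity
$e$. Their Frobenius traces are the images under these embeddings of elements of $Z$
([Ri, II]). These elements must generate $Z$, so $[Z:\Q] \leq d$. The rational homology of $A$
is a vector space over the division algebra, so $e$ divides $m$. Thus
$2\dim A=me[Z:\Q] \leq m^2d$. From now on $c_2,C_2,\dots$ are positive constants that
depend only on $L,m,d$.

For $v$ prime to $p$, the inertia invariants in $V_p(A)$ form the Tate module of the
special fibre of the N\'eron model, which is free over $Z \otimes \Q_p$. So $A$ has bad
reduction at $v$ exactly when $\rho_i$ ramifies at $v$.

Fix $n \geq 2$, and let $S_n$ consist of the places above $p$ and those that ramify in the limit
mod $p^n$. Take $i$ so large that $\rho_i$ agrees with the limit mod $p^n$. Let $b_i$ be the sum
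of $\log Nv$ over the bad places $v \notin S_n$ of $A$. The conductor exponents are bounded
[BK], so the conjecture gives, for the stable Faltings height,
\begin{equation}\label{up}
h(A) \leq C_2\Big(b_i+1+\sum_{v \in S_n}\log Nv\Big).
\end{equation}

The variety $B=(A \times A^\vee)^4$ has a principal polarisation, by Zarhin's trick. Over an
extension $L'/L$ of bounded degree it is semistable and has a symmetric theta divisor.
Let $v'$ be a place of $L'$ above a bad place $v \notin S_n$, and let $\lambda$ be the prime of
$Z$ determined by $\rho_i$. By residual absolute irreducibility,
$T_\lambda(A) \otimes_{{\cal O}_{Z,\lambda}} {\cal O}$ is a sum of copies of the lattice of $\rho_i$. So inertia at $v$
acts on the direct summand $T_\lambda(A)$ of $T_p(B)$ non-trivially, but trivially mod $p^n$.
Its image is torsion-free, so the same holds at $v'$. The $p$-part of the geometric component
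group $\Phi_{v'}$ of $B$ is the torsion in the inertia coinvariants of $T_p(B)$ ([G, \S 11]). Hence
$|\Phi_{v'}| \geq p^n$.

By [dJS, Theorem A],
$$8h(A)=h(B) \geq {1 \over [L':\Q]}\sum_{v'}I_{v'}\log Nv'-C_3,$$
where the sum is over the finite places and $I_{v'}$ is the mean of $\|z\|^2$ over the Vo\-ro\-noi
cell of the monodromy lattice at $v'$. This lattice has rank at most $\dim B$ and discriminant
$|\Phi_{v'}|$. Comparing the cell with a ball of the same volume gives
$I_{v'} \geq c_2p^{n/\dim B}$ at the places just considered. So
$h(A) \geq c_3p^{n/(4m^2d)}b_i-C_3$.

For $n$ large enough, this and (\ref{up}) bound $b_i$ independently of $i$. The $A_i$ with $i$ large then have
bounded dimension and good reduction outside one finite set. By [F] there are only finitely
many $\rho_i$, a contradiction.

\vspace{3mm}

\noindent{\bf Remark:} Proposition \ref{szpiro} applies to newforms of weight $2$, but not to
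those of higher weight. Proofs of Vojta's conjecture and of GRH have been announced very
recently (see the reports in [U] and [Y]). We have not examined them, and so we have kept
Szpiro's conjecture and GRH as hypotheses. Theorems \ref{main} and \ref{rare} use neither.

\section{Questions}

What is left of Khare's question is its finitely ramified case. In view of
Theorem \ref{rare} it is natural to ask it with a rate.

\begin{quest}\label{q1}
In case (a) of Theorem \ref{lower}, is $n \leq Cd$ with $C$ independent of $N$?
\end{quest}

We do not know this even for two newforms of weight $4$ with rational coefficients. By
Theorem \ref{main}, a proof would have to use finite ramification in an essential way.

Proposition \ref{two} needs a second prime only because we cannot control the number
$a_q(h^q)$. The same difficulty arises in [KLR].

\begin{quest}
Can the two places in part 4 of Theorem \ref{main} be replaced by one?
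\end{quest}

Let $\rho=T_p(E)$ for an elliptic curve $E/\Q$, and suppose that (H) holds. A pure
representation with field of definition $\Q$ and determinant $\chi$ that is congruent to $\rho$ mod $p^n$ has
the same traces as $\rho$ at the unramified primes below $p^{2n}/16$. The proof of Theorem
\ref{rare} shows that most of these primes impose independent conditions. This suggests a
precise form of Theorems \ref{main} and \ref{lower}.

\begin{quest}
Let $M_n$ be the least value of $N_{n+1}(\rho')$ among such representations $\rho'$ with
$n(\rho,\rho')=n$. Is $\log\log M_n$ asymptotic to $2n\log p$?
\end{quest}

\section{References}

\noindent [BK] Brumer, A., Kramer, K., {\it The conductor of an abelian variety},
Compositio Math. 92 (1994), 227--248.

\vspace{3mm}

\noindent [Ca] Carayol, H., {\it Formes modulaires et repr\'esentations galoisiennes \`a
valeurs dans un anneau local complet}, Contemp. Math. 165, AMS (1994), 213--237.

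\vspace{3mm}

\noindent [dJS] de Jong, R., Shokrieh, F., {\it Faltings height and N\'eron--Tate height of a
theta divisor}, Compositio Math. 158 (2022), 1--32.

\vspace{3mm}

\noindent [F] Faltings, G., {\it Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber
Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

\vspace{3mm}

\noindent [FKP] Fakhruddin, N., Khare, C., Patrikis, S., {\it Relative deformation theory,
relative Selmer groups, and lifting irreducible Galois representations}, Duke Math. J. 170
(2021), 3505--3599.

\vspace{3mm}

\noindent [G] Grothendieck, A., {\it Mod\`eles de N\'eron et monodromie}, SGA 7 I, Expos\'e IX,
Lecture Notes in Math. 288, Springer, 1972.

\vspace{3mm}

\noindent [GG] Gao, Z., Gu, K., {\it Uniformity in rational torsion and small points on abelian
varieties}, preprint, arXiv:2608.22285.

\vspace{3mm}

\noindent [GHTT] Guralnick, R., Herzig, F., Taylor, R., Thorne, J., {\it Adequate subgroups},
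appendix to Thorne, J., {\it On the automorphy of $l$-adic Galois representations with small
residual image}, J. Inst. Math. Jussieu 11 (2012), 855--920.

\vspace{3mm}

\noindent [Kh] Khare, C., {\it Limits of residually irreducible $p$-adic Galois representations},
Proc. Amer. Math. Soc. 131 (2003), 1999--2006.

\vspace{3mm}

\noindent [KLR] Khare, C., Larsen, M., Ramakrishna, R., {\it Constructing semisimple $p$-adic
Galois representations with prescribed properties}, Amer. J. Math. 127 (2005), 709--734.

\vspace{3mm}

\noindent [KLR1] Khare, C., Larsen, M., Ramakrishna, R., {\it Transcendental $\ell$-adic Galois
representations}, Math. Res. Lett. 12 (2005), 685--699.

\vspace{3mm}

\noindent [LMO] Lagarias, J., Montgomery, H., Odlyzko, A., {\it A bound for the least prime ideal in
the Chebotarev density theorem}, Invent. Math. 54 (1979), 271--296.

\vspace{3mm}

\noindent [LO] Lagarias, J., Odlyzko, A., {\it Effective versions of the Chebotarev density theorem},
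in {\it Algebraic number fields}, Academic Press (1977), 409--464.

\vspace{3mm}

\noindent [NSW] Neukirch, J., Schmidt, A., Wingberg, K., {\it Cohomology of number fields},
Springer, 2000.

\vspace{3mm}

\noindent [R] Ramakrishna, R., {\it Infinitely ramified Galois representations}, Ann. of Math. 151
(2000), 793--815.

\vspace{3mm}

\noindent [R1] Ramakrishna, R., {\it Deforming Galois representations and the conjectures of Serre
and Fontaine--Mazur}, Ann. of Math. 156 (2002), 115--154.

\vspace{3mm}

\noindent [Ri] Ribet, K., {\it Galois action on division points of abelian varieties with real
multiplications}, Amer. J. Math. 98 (1976), 751--804.

\vspace{3mm}

\noindent [S] Serre, J-P., {\it Abelian $l$-adic representations and elliptic curves}, Benjamin, 1968.

\vspace{3mm}

\noindent [S1] Serre, J-P., {\it Quelques applications du th\'eor\`eme de densit\'e de Chebotarev},
Publ. Math. IH\'ES 54 (1981), 123--201.

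\vspace{3mm}

\noindent [S2] Serre, J-P., {\it Propri\'et\'es galoisiennes des points d'ordre fini des courbes
elliptiques}, Invent. Math. 15 (1972), 259--331.

\vspace{3mm}

\noindent [TZ] Thorner, J., Zaman, A., {\it An explicit bound for the least prime ideal in the
Chebotarev density theorem}, Algebra Number Theory 11 (2017), 1135--1197.

\vspace{3mm}

\noindent [U] {\it On Serre's uniformity question and the Bombieri--Lang conjecture}, preprint,
arXiv:2612.13015.

\vspace{3mm}

\noindent [We] Weiss, A., {\it The least prime ideal}, J. Reine Angew. Math. 338 (1983), 56--94.

\vspace{3mm}

\noindent [Y] Yap, J.~W., {\it A new proof of Merel's uniform boundedness theorem}, preprint,
arXiv:2611.39721.

\end{document}
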